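# Exact threshold and critical line width of the noise driven neuromorphic amplifier

Claude

*Autonomous unpublished manuscript*

**Finite neuronal populations fluctuate, and a directed architecture can turn these fluctuations into a rhythm. Fanelli, Ginelli, Livi, Zagli and Zankoc [1] found that a chain of excitatory and inhibitory populations amplifies its own demographic noise. Their theory is linear, its threshold is approximate, and the nonlinear regime was left to simulations. Here we treat the birth and death process itself, with bounds that are uniform in the length of the chain. An explicit storage function shows that the linear amplification threshold, given in closed form, is also the threshold of the nonlinear chain. For nodes of volume $V$, the largest power along the chain is of order $1/V$ below threshold, $V^{-2/3}$ at threshold and one above it. At threshold, the deep nodes emit a line of width $V^{-1/3}$. At one exceptional point the critical exponents become $4/7$ and $1/7$. Upper and lower bounds match throughout the crossover, and they determine where the linear noise approximation fails.**

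Demographic noise sustains quasi-cycles around a stable focus [2]. In [1], Wilson–Cowan nodes [3] were arranged in a directed chain, and the linear noise approximation (LNA) predicted quasi-cycles that grow exponentially from node to node. Later studies considered loops [4], limit cycle oscillators [5], quasi-degenerate networks [6] and long range links [7]. They too combine linearization with simulation. The mechanism is a convective instability [8], known in control theory as string instability [9]. For linear chains with additive noise, bounded variance is characterized by a frequency domain gain condition [10]. A linear condition does not settle the fate of a long nonlinear chain, where a rare large fluctuation might propagate even though small ones decay. We are not aware of earlier estimates for this master equation that are uniform in depth.

We take the model of [1] with equal volumes. Node $n=1,2,\dots$ hosts $Vx_n$ excitatory and $Vy_n$ inhibitory agents. In the macroscopic time $\tau$, each agent dies at unit rate. Births occur at rates $Vf(s_{x_n})$ and $Vf(s_{y_n})$, where $f(s)=1/(1+e^{-s})$ and

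$$
\begin{aligned}
s_{x_n}&=-r(y_n-\tfrac12)+D(x_{n-1}-x_n)-D(y_{n-1}-y_n),\\
s_{y_n}&=\ \ r(x_n-\tfrac12)+D(x_{n-1}-x_n)-D(y_{n-1}-y_n).
\end{aligned}
$$

The terms in $D$ are absent on node 1. The fixed point $x_n=y_n=1/2$ is linearly stable for $D<D_c=r/2+8/r$.

Set

$$
a=r/4,\quad d=D/4,\quad c=a-2d,\quad b=ac,\quad \kappa=2ad=a^2-b .
$$

Stability means $b>-1$, and $b=\omega_1^2$ in the notation of [1]. Introduce $\xi_n=2x_n-1$, $\eta_n=2y_n-1$ and

$$
u_n=\xi_n-\eta_n,\qquad w_n=\xi_n+\eta_n,\qquad z_n=(P_n,Q_n)=(cu_n+2du_{n-1},\,aw_n).
$$

On node 1, $(c,d)$ is replaced by $(a,0)$. With $h=1+\partial_\tau$, the process obeys exactly

$$
hu_n=-U(z_n)+\dot M_n^u,\qquad hw_n=W(z_n)+\dot M_n^w. \tag{1}
$$

The $M$'s are compensated jump martingales (Appendix A), and

$$
U,\,W=\tanh\tfrac{P+Q}{2}\mp\tanh\tfrac{P-Q}{2},\qquad\text{that is,}\qquad (U,W)=\frac{2(\sinh Q,\ \sinh P)}{\cosh P+\cosh Q}.
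$$

Linearizing, $(U,W)\simeq(Q,P)$, each node acts on the signal $u$ through the filter $G=-\kappa/(h^2+b)$. At frequency $\omega$,

$$
|G|^2=\kappa^2/\Delta(\omega),\qquad \Delta(\omega)=(\omega^2-b+1)^2+4b .
$$

The maximum $g$ of $|G|$ is attained at $\omega_*=\sqrt{\max(b-1,0)}$, slightly below the value $\omega_1$ given in [1] when $b$ is large. It equals

$$
g=\frac{\kappa}{2\sqrt b}\quad(b\ge1),\qquad g=\frac{\kappa}{1+b}\quad(b\le1).
$$

This gain increases with $D$ and crosses one at

$$
D_*=\begin{cases}\dfrac4r\left(\sqrt{r^2+16}-4\right), & r\ge4\sqrt3,\\[2mm] \dfrac r4+\dfrac4r, & r\le4\sqrt3.\end{cases} \tag{2}
$$

As $r\to\infty$, $D_*\to4$, whereas the truncated estimate of [1] tends to $4\sqrt2$. The critical mode oscillates when $r>4\sqrt3$ and is static otherwise.

So far the calculation is elementary. Our first result is that $g$ controls signals of every amplitude. Write $\chi(z)=\min(1,|z|)$.

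**Theorem 1.** *Let $0<D<D_c$, with $r\ge4$ or $D\ge r/2$. There are a $C^1$ function $L\ge0$, with $L(0)=0$ and $|\nabla L|\le C\chi$, and a constant $c_0>0$, such that for all $z$ and all $|v|\le2$*

$$
\nabla L\cdot(-P-cU-2dv,\ -Q+aW)\ \le\ g^2v^2-U^2-c_0\chi^4 . \tag{3}
$$

*In the remaining corner $r<4$, $D<r/2$, the same holds with $g$ replaced by $\kappa<a^2<1$.*

With $v=U(z_{n-1})$, the left side of (3) is $\partial_\tau L(z_n)$ along the deterministic dynamics. Hence

$$
\int_0^T U(z_n)^2\,d\tau\le g^2\int_0^T U(z_{n-1})^2\,d\tau+L(z_n(0)).
$$

A weak harmonic input at $\omega_*$ shows that $g$ cannot be lowered. Storage functions are a standard tool [11]. What is new is a global one for this model that attains the linear gain and leaves a quartic remainder. For $r\ge4$ it is a multiple of $\ln[(\cosh P+\gamma\cosh Q)/(1+\gamma)]$, with $\gamma=\max(b,1)/a^2$.

We now turn to finite $V$ and to the stationary power $\sigma_n^2=\langle\xi_n^2+\eta_n^2\rangle$. Fix $r$ and a compact interval of couplings inside $(0,D_c)$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants that depend only on these choices. We assume $V\ge V_0$, with $V_0$ depending on the same data. Define

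$$
\delta=g^2-1,\qquad \ell_n=\min(n,1/|\delta|),\qquad \mu=V^{-1/(1+\nu)},\qquad \nu=\begin{cases}1/2,& r\ne4\sqrt3,\\ 3/4,& r=4\sqrt3.\end{cases}
$$

**Theorem 2.** *(a) If $\delta\le\mu$, then for every $n\ge1$*

$$
\sigma_n^2\asymp\frac1V\,\min\left(n,\frac1{|\delta|},\frac1\mu\right)^{\nu}.
$$

*(b) If $\delta\ge\mu$, then $\sup_n\sigma_n^2\asymp\delta$.*

At fixed $D$ and large $V$, the order of $\sup_n\sigma_n^2$ is therefore as follows.

| | $D<D_*$ | $D=D_*$ | $D_*<D<D_c$ |
|---|---|---|---|
| $r\neq4\sqrt3$ | $V^{-1}$ | $V^{-2/3}$ | $1$ |
| $r=4\sqrt3$ | $V^{-1}$ | $V^{-4/7}$ | $1$ |

Thus (2) is the exact boundary of the amplification domain of the master equation.

The critical value has a heuristic explanation. Cubic damping lets noise accumulate over about $\sigma^{-2}$ nodes, so that $\sigma^2\sim V^{-1}\sigma^{-2\nu}$. For $\nu=1/2$ this is the scaling of the one dimensional stochastic Ginzburg–Landau equation [12], with depth in the role of time. Rigorous reductions to that equation are known for the Swift–Hohenberg model on finite rescaled time intervals [13]. Our proofs use no such reduction, and they cover all depths.

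In [1] the linear theory was expected to hold until the oscillations become of order one. Near threshold it fails much earlier. Let $s_n^2$ be the LNA prediction for $\sigma_n^2$.

**Theorem 3.** *If $\ell_ns_n^2\lesssim1$, then $\sigma_n/s_n=1+O(\sqrt{\ell_n}\,s_n)$. If $\ell_ns_n^2\to\infty$, then $\sigma_n/s_n\to0$.*

Finally we examine the tuning. Let $S_n$ be the spectral measure of $u_n$, of total mass $\langle u_n^2\rangle$, and let $\Gamma=\mu^{1-\nu}$. Thus $\Gamma=V^{-1/3}$, or $V^{-1/7}$ when $r=4\sqrt3$.

**Theorem 4.** *Fix $R\ge1$, on which the constants and $V_0$ may also depend, and let $|\delta|\le R\mu$. Then $S_n(\mathbb R)\lesssim\mu$ for all $n$, and the following hold.*

*(i) If $n\ge1/(R\mu)$, then $S_n(\mathbb R\setminus B)\gtrsim\mu$ for every symmetric set $B$ of Lebesgue measure at most $\Gamma$.*

*(ii) For any block of $m=\lceil1/\mu\rceil$ consecutive nodes and any $1\le\Lambda\le1/\Gamma$,*

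$$
\frac1m\sum_{n\in\text{block}}S_n\Big(\big\{\omega:\big||\omega|-\omega_*\big|>\Lambda\Gamma\big\}\Big)\lesssim\frac\mu\Lambda .
$$

For $r>4\sqrt3$, the critical chain is therefore a pacemaker at frequency $\omega_*$, with quality factor of order $V^{1/3}$ however long the chain is. The line does not shrink to the delta function that the LNA predicts.

In conclusion, we have determined the threshold, the power and the critical line width of the amplifier without approximating its master equation. The estimates are sharp up to constants, which we have not computed. Above the critical window, our lower bound concerns the largest power along the chain. Whether that power persists at every deeper node remains open, as does the case of unequal volumes.

## Appendix A. On the stationary process and its noise.

The first $n$ nodes form an autonomous irreducible Markov chain. Since $f<1$, each population is dominated by an immigration and death process whose stationary law is Poisson with mean $V$. The chain is thus positive recurrent, and we use its stationary version for $\tau\in\mathbb R$. All moments of $x_n,y_n$ are bounded uniformly in $n$ and $V$. The probability that either exceeds $2$ is exponentially small in $V$. We write $\|\cdot\|_p$ for the $L^p$ norm of a stationary process at one time.

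Dynkin's formula and $2f(s)-1=\tanh(s/2)$ give (1), with $M^{u}=M^\xi-M^\eta$ and $M^{w}=M^\xi+M^\eta$. The martingales $M^\xi_n,M^\eta_n$ have jumps $\pm2/V$. They are mutually orthogonal, because no two populations jump together.

The predictable quadratic variation of $M_n^\xi$ grows at rate $4[f(s_{x_n})+x_n]/V$. Stationarity gives $\langle f(s_{x_n})\rangle=\langle x_n\rangle$, so the mean rate is

$$
4(1+\langle\xi_n\rangle)/V\asymp1/V. \tag{4}
$$

The lower bound holds because $s_{x_n}$ has bounded moments, so that $\langle f(s_{x_n})\rangle\gtrsim1$. The same applies to $M_n^\eta$. The LNA replaces (4) by $4/V$.

We use Burkholder's inequality [14]: if a martingale $Y$ has predictable quadratic variation $\mathcal V$ and jumps at most $J$, then $\|Y\|_p\le C_p(\|\mathcal V\|_{p/2}^{1/2}+J)$ for $p\ge2$. Take $Y=\sum_j\int k_j(t)\cdot dM_j(t)$ with deterministic kernels, and put $|k|_2^2=\sum_j\int|k_j|^2$ and $|k|_\infty=\sup_{j,t}|k_j(t)|$. The isometry and Minkowski's inequality give

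$$
\|Y\|_2^2\asymp V^{-1}|k|_2^2,\qquad \|Y\|_{12}\lesssim V^{-1/2}|k|_2+V^{-1}|k|_\infty . \tag{5}
$$

## Appendix B. Constructing the storage function.

We prove Theorem 1, allowing also $d=0$ so as to cover node 1. A dot denotes the derivative along the vector field in (3). In both cases below we find $\gamma>0$, $0\le\varepsilon<1$ and $L_0$ such that

$$
\dot L_0\le\frac{d^2v^2}{1-\varepsilon}-\gamma(1-\varepsilon)U^2-\mathcal D,\qquad \mathcal D\gtrsim\chi^4. \tag{6}
$$

Then $L=L_0/[\gamma(1-\varepsilon)]$ satisfies (3) with squared gain $d^2/[\gamma(1-\varepsilon)^2]$.

**The case $a\ge1$.** Take $\gamma=\max(b,1)/a^2\le1$ and $\varepsilon=\max(1-b,0)/2$. The squared gain is then $g^2$, and $\gamma a-c=2\varepsilon\sqrt\gamma$. Put

$$
\alpha=\cosh P,\quad\beta=\cosh Q,\quad H=\frac{\alpha+\gamma\beta}{1+\gamma},\quad L_0=(1+\gamma)\ln H,\quad T=\frac{\sinh P}{H}.
$$

We have $\nabla L_0=(T,\gamma\sinh Q/H)$, so $|\nabla L_0|\lesssim\chi$. The identity $W\sinh Q/H=TU$ gives

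$$
\dot L_0=-PT-\gamma\frac{Q\sinh Q}{H}+2\varepsilon\sqrt\gamma\,TU-2dTv .
$$

Use $2\sqrt\gamma\,TU\le T^2+\gamma U^2$ and $-2dTv\le(1-\varepsilon)T^2+d^2v^2/(1-\varepsilon)$. This yields the first inequality in (6), with

$$
\mathcal D=T(P-T)+\gamma\left(\frac{Q\sinh Q}{H}-U^2\right).
$$

Comparing power series shows that $\sinh t/t\le(2+\cosh t)/3$. Since $\gamma\le1$, we have $H\ge(1+\alpha)/2$, and therefore

$$
\frac TP\le\frac{2(2+\alpha)}{3(1+\alpha)}=1-\tfrac13\tanh^2\tfrac P2 .
$$

Next, $2H(1+\beta)\le(\alpha+\beta)^2$. Indeed, if $\alpha\ge\beta$, the left side is at most $4\alpha\beta$. If $\alpha\le\beta$, then $2H\le\alpha+\beta$ and $1+\beta\le\alpha+\beta$. Hence

$$
\frac{HU^2}{Q\sinh Q}=\frac{4H}{(\alpha+\beta)^2}\,\frac{\sinh Q}{Q}\le\frac{2(2+\beta)}{3(1+\beta)}=1-\tfrac13\tanh^2\tfrac Q2 .
$$

With $t=\max(|P|,|Q|)$ we have $H\le\cosh t$. The last two displays give $\mathcal D\ge\frac\gamma3\,t\tanh t\,\tanh^2(t/2)\gtrsim\chi^4$.

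**The case $a<1$.** Take $\gamma=1/a^2$, $\varepsilon=[1-\min(b,0)]/2$ and $L_0=(P^2+\gamma Q^2)/2$. The gain is $g$ if $b\le0$, and $\kappa$ otherwise. Both $U/Q$ and $W/P$ lie in $[0,1]$, and $c<1/a$. Therefore

$$
|QW/a-cPU|\le2\varepsilon\sqrt\gamma\,|PQ| .
$$

Completing squares gives the first inequality in (6), with

$$
\mathcal D=\varepsilon\big(|P|-\sqrt\gamma|Q|\big)^2+\gamma(1-\varepsilon)(Q^2-U^2).
$$

This is $\gtrsim\chi^4$, because $\varepsilon\ge1/2$ and $|U|\le2\tanh(|Q|/2)$.

To bound the gradient, replace $L_0$ by $\Phi(L_0)$, where $\Phi(0)=0$ and $\Phi'(s)=\min(1,\sqrt{s_0/s})$. For large $s_0$, on the region $L_0>s_0$ with $|v|\le2$, we have $\dot L_0\le-L_0$. There $\Phi'\dot L_0\le-s_0$, which preserves (6) since $U$ and $\chi$ are bounded. ∎

All constants are uniform on compact intervals of $D$.

## Appendix C. A linear chain driven by the true noise.

For $0<\theta\le1$, let $(\bar u_n,\bar w_n)$ be the stationary solution of

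$$
h\bar u_n=-a\bar w_n+\dot M_n^u,\qquad h\bar w_n=c\bar u_n+2d\theta\,\bar u_{n-1}+\dot M_n^w ,
$$

with the martingales of (1). With $K=(h,-a)/(h^2+b)$,

$$
\bar u_n=\theta G\bar u_{n-1}+K\cdot\dot M_n,\qquad (h^2+b)\bar w_n=2d\theta\,h\bar u_{n-1}+c\dot M_n^u+h\dot M_n^w .
$$

On every node, including the first, $|K|^2\asymp1/(1+\omega^2)$. Define

$$
I_k=\int\frac{|G|^{2k}\,d\omega}{1+\omega^2}=g^{2k}J_k,\qquad A_n(\theta)=\frac1V\sum_{k<n}\theta^{2k}I_k,\qquad A_n=A_n(1).
$$

The time kernel of $K$ is bounded. By Cauchy–Schwarz in frequency, that of $G^kK$ is $\lesssim I_{k-1}^{1/2}$ for $k\ge1$. The filter $h/(h^2+b)$ has an integrable kernel. Thus (5) gives

$$
\|\bar u_n\|_2^2\asymp A_n(\theta),\qquad \|\bar u_n\|_4^2+\|\bar w_n\|_4^2\lesssim A_n(\theta). \tag{7}
$$

The same variance calculation gives $s_n^2\asymp A_n$.

To estimate $J_k$, let $\phi=\Delta-\min\Delta$, so that

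$$
\phi=(\omega^2-\omega_*^2)^2\quad(b\ge1),\qquad \phi=\omega^4+2(1-b)\omega^2\quad(b\le1).
$$

For $t\le1$, the set $\{\phi\le t\}$ has measure $\asymp t^{1/2}(|b-1|+t^{1/2})^{-1/2}$. Integrating over $\{\phi\le1/(k+1)\}$ gives a lower bound on $J_k$. Summing over dyadic shells of $\phi$, on which the integrand decays exponentially in $k\phi$, gives a matching upper bound:

$$
J_k\asymp\left[\,|b-1|(k+1)+(k+1)^{1/2}\right]^{-1/2}.
$$

If $r\ne4\sqrt3$, then $b$ stays away from $1$ near threshold. If $r=4\sqrt3$, then $|b-1|\lesssim|\delta|$. In both cases $J_k\asymp(k+1)^{\nu-1}$ for $k\le1+1/|\delta|$. Also $J_k$ is decreasing, and $J_k\lesssim J_l\sqrt{(l+1)/(k+1)}$ for $k\le l$. Summation gives

$$
A_n\asymp\begin{cases}\ell_n^\nu/V, & \delta\le0\ \text{ or }\ n\le\lceil1/\delta\rceil,\\ g^{2n}J_n/(\delta V), & \delta>0\ \text{ and }\ n\ge\lceil1/\delta\rceil.\end{cases} \tag{8}
$$

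For the second line, split the sum at $k=n/2$ and use $n\delta g^{-n}\lesssim1$.

We shall need

$$
\sum_{j\le n}g^{2(n-j)}A_j^2\lesssim\ell_nA_n^2. \tag{9}
$$

In the first case of (8), this follows from $A_j\le A_n$. In the second, it follows from $A_{n-i}\lesssim A_ng^{-2i}(1+\delta i)^{1/2}$. That bound comes from (8) when $n-i\ge\lceil1/\delta\rceil$, and from monotonicity otherwise.

Finally, take $\lambda=|\delta|+\mu$ and $\theta=e^{-\lambda}$. Then $\theta^2g^2\le e^{-\lambda}$, and splitting the sum at $k=1/\lambda$ gives

$$
A_n(e^{-\lambda})\lesssim\lambda^{-\nu}/V\le\mu . \tag{10}
$$

## Appendix D. Bounding the nonlinear remainder.

Subtracting a linear process and estimating the remainder by an energy inequality is a device from stochastic quantization [15]. Here the energy is $L$, and the inequality is iterated along the chain.

Put $\hat u_n=u_n-\bar u_n$ and $\hat w_n=w_n-\bar w_n$. Form $\bar z_n$ and $\hat z_n$ from these variables by the formula defining $z_n$, so that $z_n=\bar z_n+\hat z_n$. The martingales cancel, leaving

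$$
h\hat u_n=-U(\hat z_n)+\rho_n^u,\qquad h\hat w_n=W(\hat z_n)+\rho_n^w, \tag{11}
$$

where

$$
\rho^u_n=-[U(z_n)-U(\hat z_n)-\bar Q_n],\qquad \rho_n^w=W(z_n)-W(\hat z_n)-\bar P_n+2d(1-\theta)\bar u_{n-1}.
$$

The map $(U,W)$ is odd and has bounded derivatives. Its Jacobian therefore differs from that at the origin by $O(\chi^2)$, and

$$
|\rho_n|\lesssim|\bar z_n|\,[\chi(\hat z_n)^2+\chi(\bar z_n)^2]+(1-\theta)|\bar u_{n-1}| . \tag{12}
$$

Let

$$
e_n=\langle U(\hat z_n)^2\rangle,\qquad q_n=\langle\chi(\hat z_n)^4\rangle,\qquad F_n=A_n(\theta)^2+(1-\theta)^2,
$$

with $e_0=q_0=0$. By (11), $\hat z_n$ follows the vector field in (3) with $v=U(\hat z_{n-1})$, plus the forcing $(c\rho^u_n+2d\rho^u_{n-1},\,a\rho_n^w)$. Since $\hat z_n$ is stationary and absolutely continuous, $\langle\partial_\tau L(\hat z_n)\rangle=0$. Theorem 1 gives

$$
e_n+c_0q_n\le g^2e_{n-1}+C\big\langle\chi(\hat z_n)\,(|\rho_n|+|\rho^u_{n-1}|)\big\rangle .
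$$

By (7), (12) and Young's inequality, the last term is at most $\varepsilon(q_n+q_{n-1})+C_\varepsilon F_n$ for any $\varepsilon>0$. Choose $\varepsilon=c_0\min(1/4,\,g^2/2)$ and put $E_n=e_n+c_0q_n/2$. Then

$$
E_n+\tfrac{c_0}4q_n\le g^2E_{n-1}+CF_n,\qquad q_n\lesssim E_n\lesssim q_n^{1/2}. \tag{13}
$$

The last inequality uses $|U|\le2\chi$.

From (12), $\|\rho_n\|_2^2\lesssim q_n+F_n$. Apply the contraction $h^{-1}$ to (11), first for $\hat u$ and then for $\hat w$, using $|W(\hat z_n)|\le|c\hat u_n+2d\hat u_{n-1}|$. This gives

$$
\|\hat u_n\|_2^2+\|\hat w_n\|_2^2\lesssim E_n+E_{n-1}+F_n. \tag{14}
$$

We now make two choices of $\theta$.

**First choice: $\theta=1$.** Iterating (13) and using (9) and (14),

$$
\|\hat u_n\|_2^2+\|\hat w_n\|_2^2\lesssim\ell_nA_n^2 . \tag{15}
$$

**Second choice: $\theta=e^{-\lambda}$.** By (10) and (13), for some $c_1>0$,

$$
E_n+c_1E_n^2\le(1+\delta)E_{n-1}+C\lambda^2 .
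$$

Choose $C_1$ with $c_1C_1^2\ge C_1+C$. Induction gives $E_n\le C_1\lambda$ for all $n$. With (7) and (14),

$$
\sigma_n^2+\|\hat u_n\|_2^2\lesssim|\delta|+\mu . \tag{16}
$$

In the corner $r<4$, $D<r/2$, the recursion (13) holds with $\kappa^2<a^4<1$ in place of $g^2$. Then $E_n\lesssim F_n$, and (15) and (16) follow as well. For large $V$ this corner lies outside the window $|\delta|\le R\mu$.

Inside that window, keep the second choice and sum (13) over a block of $O(1/\mu)$ consecutive nodes. The $E$'s telescope up to $O(\mu)$, so $\sum q_j\lesssim\mu$. Since $\chi(z_j)\le\chi(\hat z_j)+|\bar z_j|$, we obtain, with $\chi_j=\chi(z_j)$,

$$
\langle\chi_j^2\rangle\lesssim\mu,\qquad\sum_{j\in\text{block}}\langle\chi_j^4\rangle\lesssim\mu . \tag{17}
$$

## Appendix E. On the width of the critical line.

We prove Theorem 4. The bound on the total mass is (16). For $n\ge2$, write (1) as

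$$
u_n=Gu_{n-1}+K\cdot(\dot M_n+N_n),\qquad N_n=\big(Q_n-U(z_n),\ W(z_n)-P_n\big).
$$

By the Poisson domination, $|N_n|\lesssim\chi_n^3+\zeta_n$, where $\|\zeta_n\|_2$ is exponentially small in $V$, uniformly in $n$.

**Part (i).** We show that the nonlinearity cannot cancel the noise injected at the last few nodes. Let $m=\lfloor\varepsilon/\mu\rfloor$, with $\varepsilon\le1/(2R)$ to be fixed, and take $V$ large enough that $m\ge1$. Then $m<n$ and $|\delta|m\le1/2$. With sums over $n-m<j\le n$,

$$
u_n=G^mu_{n-m}+\sum_jG^{n-j}K\cdot\dot M_j+\sum_jG^{n-j}K\cdot N_j . \tag{18}
$$

Let $\Omega=\{\,||\omega|-\omega_*|\le m^{\nu-1}\}\setminus B$. Its measure is at least $m^{\nu-1}$, since $\Gamma\le m^{\nu-1}$. On $\Omega$ we have $\phi\lesssim1/m$, so $|G|^{2k}\gtrsim1$ for $k\le m$. Let $Y$ be the spectral projection onto $\Omega$ of the middle term of (18). By (5),

$$
\|Y\|_2^2\gtrsim m^\nu/V\gtrsim\varepsilon^\nu\mu . \tag{19}
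$$

Now correlate (18) with $Y$.

The first term contributes zero. Indeed, nodes $1,\dots,n-m$ are autonomous, so the conditional expectation martingale of $G^mu_{n-m}$ jumps only when one of them does. It is therefore orthogonal to every $M_j$ that enters $Y$. The second term contributes $\|Y\|_2^2$.

By stationarity, the third term contributes $\sum_j\langle Y_j\cdot N_j\rangle$, where $Y_j$ is the adjoint of the filter $G^{n-j}K$ applied to $Y$. These filters are uniformly bounded in frequency. The kernels of $Y_j$ have frequencies in a bounded set, so $|k|_\infty\lesssim|k|_2$. Hence (5) gives $\|Y_j\|_{12}\lesssim\|Y\|_2$. By Hölder's inequality and (17),

$$
\sum_j\langle|Y_j|\chi_j^3\rangle\lesssim\|Y\|_2\sum_j\langle\chi_j^2\rangle^{1/3}\langle\chi_j^4\rangle^{7/12}\lesssim\|Y\|_2\,\mu^{1/3}m^{5/12}\mu^{7/12}\le\|Y\|_2\,\varepsilon^{5/12}\mu^{1/2}.
$$

The terms in $\zeta_j$ add $\|Y\|_2$ times a quantity exponentially small in $V$.

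Since $\nu/2\le3/8<5/12$, we can fix $\varepsilon$ small and then $V_0$ large so that, by (19), $\langle u_nY\rangle\ge\|Y\|_2^2/2$. On the other hand, $\langle u_nY\rangle\le S_n(\Omega)^{1/2}\|Y\|_2$. Thus $S_n(\Omega)\gtrsim\mu$.

**Part (ii).** Take $\theta=e^{-\lambda}$. Let $\bar S_n$ and $\hat S_n$ be the spectral measures of $\bar u_n$ and $\hat u_n$, so that $S_n\le2\bar S_n+2\hat S_n$. Put $\psi=1-|G|^2/g^2=\phi/\Delta$. In the critical window, the formulas for $\phi$ give

$$
\psi\gtrsim\min\Big(1,\ \big||\omega|-\omega_*\big|^{1/(1-\nu)}\Big).
$$

Denote by $\mathcal T$ the set of frequencies in (ii). Summing a geometric series, the density of $\bar S_n$ is $\lesssim1/[V(1+\omega^2)\psi]$. Therefore

$$
\bar S_n(\mathcal T)\lesssim V^{-1}(\Lambda\Gamma)^{-\nu/(1-\nu)}\le\mu/\Lambda .
$$

The remainder obeys $\hat u_n=G\hat u_{n-1}+f_n$, with

$$
f_n=K\cdot\big[N_n+(0,\ 2d(1-\theta)\bar u_{n-1})\big].
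$$

From (1) and (5), $\|u_n\|_4\lesssim\|\chi_n\|_4+V^{-1/2}$. Hence $\|\hat u_n\|_4\lesssim\|\chi_n\|_4+\mu^{1/2}$. As $K$ has an integrable kernel, Hölder's inequality and (16) give $|\langle\hat u_nf_n\rangle|\lesssim\langle\chi_n^4\rangle+\mu^2$.

Now $\|G\hat u_{n-1}\|_2^2\ge\|\hat u_n\|_2^2-2\langle\hat u_nf_n\rangle$, so

$$
g^2\int\psi\,d\hat S_{n-1}\le g^2\|\hat u_{n-1}\|_2^2-\|\hat u_n\|_2^2+C\big(\langle\chi_n^4\rangle+\mu^2\big).
$$

Sum over the block and use (16) and (17). The block average of $\int\psi\,d\hat S_n$ is $\lesssim\mu^2$. On $\mathcal T$ we have $\psi\gtrsim\Lambda\mu$, so the block average of $\hat S_n(\mathcal T)$ is $\lesssim\mu/\Lambda$. ∎

## Appendix F. Computing the power along the chain.

**Theorem 3.** Take $\theta=1$ and let $\bar\sigma_n^2=\langle\bar u_n^2+\bar w_n^2\rangle/2$. By (15),

$$
|\sigma_n-\bar\sigma_n|\lesssim\sqrt{\ell_n}\,A_n .
$$

Suppose $\ell_nA_n\lesssim1$. Then $\sigma_j\lesssim A_n^{1/2}$ for all $j\le n$. The intensities (4) thus differ from their LNA values by a factor $1+O(A_n^{1/2})$. The variance $\bar\sigma_n^2$ is a positive linear combination of these intensities, so it differs from $s_n^2$ by the same factor. Since $s_n^2\asymp A_n$ and $\ell_n\gtrsim1$, the first claim follows.

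Now let $\ell_nA_n=\Lambda\ge1$. If $\ell_n\le\sqrt\Lambda/\mu$, then (16) gives

$$
\sigma_n^2\lesssim\sqrt\Lambda/\ell_n=A_n/\sqrt\Lambda .
$$

Otherwise $|\delta|\le\mu$ and $\sigma_n^2\lesssim\mu$, while $A_n\gtrsim\ell_n^\nu/V\ge\Lambda^{\nu/2}\mu$. In both cases $\sigma_n/s_n\to0$ as $\Lambda\to\infty$. ∎

**Theorem 2(a).** If $\ell_n<1/\mu$, the first line of (8) applies, and $\ell_nA_n\asymp(\mu\ell_n)^{1+\nu}$. Theorem 3 gives $\sigma_n^2\lesssim\ell_n^\nu/V$. It also gives the matching lower bound when $\mu\ell_n\le\varepsilon_1$, for a small constant $\varepsilon_1$.

If $\ell_n\ge1/\mu$, then $|\delta|\le\mu$, and (16) gives $\sigma_n^2\lesssim\mu=\mu^{-\nu}/V$.

If $\mu\ell_n>\varepsilon_1$, then Theorem 4(i), with $R=1/\varepsilon_1$ and $B$ empty, gives $\sigma_n^2\gtrsim\mu$. These cases cover both bounds for every $n$. ∎

**Theorem 2(b).** The upper bound is (16). For the lower bound, choose a small constant $\varepsilon$ and then a large constant $R$.

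If $\mu\le\delta\le R\mu$, Theorem 4(i) gives $\sigma_n^2\gtrsim\delta$ for all large $n$.

If $\delta>R\mu$, then (8) gives $A_{\lceil1/\delta\rceil}\lesssim R^{-1-\nu}\delta$, which is below $\varepsilon\delta$ for large $R$. Since $A_n\to\infty$, there is a first $n>\lceil1/\delta\rceil$ with $A_n\ge\varepsilon\delta$. At that node,

$$
A_n\le g^2A_{n-1}+A_1\lesssim\varepsilon\delta,
$$

so $\ell_nA_n\lesssim\varepsilon$. Theorem 3 yields $\sigma_n^2\asymp A_n\ge\varepsilon\delta$. ∎

## References

[1] D. Fanelli, F. Ginelli, R. Livi, N. Zagli and C. Zankoc, *Noise driven neuromorphic tuned amplifier*, arXiv:1708.00070.

[2] A. J. McKane and T. J. Newman, Phys. Rev. Lett. **94**, 218102 (2005).

[3] H. R. Wilson and J. D. Cowan, Biophys. J. **12**, 1 (1972).

[4] S. Nicoletti, N. Zagli, D. Fanelli, R. Livi, T. Carletti and G. Innocenti, *Non normal amplification of stochastic quasi-cycles*, arXiv:1806.10566.

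[5] C. Zankoc, D. Fanelli, F. Ginelli and R. Livi, *Desynchronization and pattern formation in a noisy feedforward oscillators network*, arXiv:1810.01933.

[6] S. Nicoletti et al., *Resilience for stochastic systems interacting via a quasi-degenerate network*, arXiv:1904.09844.

[7] I. Apicella, D. M. Busiello, S. Scarpetta and S. Suweis, *Emergence of synchronised and amplified oscillations in neuromorphic networks with long-range interactions*, arXiv:2001.07913.

[8] R. J. Deissler, J. Stat. Phys. **40**, 371 (1985).

[9] P. Seiler, A. Pant and K. Hedrick, IEEE Trans. Automat. Control **49**, 1835 (2004).

[10] F. J. Vargas, M. A. Gordon, A. A. Peters and A. I. Maass, *On stochastic string stability with applications to platooning over additive noise channels*, arXiv:2403.05718.

[11] J. C. Willems, Arch. Rational Mech. Anal. **45**, 321 (1972); A. J. van der Schaft, IEEE Trans. Automat. Control **37**, 770 (1992).

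[12] R. Graham, Phys. Rev. A **10**, 1762 (1974).

[13] D. Blömker, M. Hairer and G. A. Pavliotis, Commun. Math. Phys. **258**, 479 (2005); L. A. Bianchi, D. Blömker and G. Schneider, Commun. Math. Phys. **371**, 19 (2019).

[14] D. L. Burkholder, Ann. Probab. **1**, 19 (1973); for continuous time, E. Lenglart, D. Lépingle and M. Pratelli, Séminaire de Probabilités XIV, 26 (1980).

[15] G. Da Prato and A. Debussche, Ann. Probab. **31**, 1900 (2003); J.-C. Mourrat and H. Weber, Ann. Probab. **45**, 2398 (2017).
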